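# EUF^cf: Deciding Equality with Uninterpreted Functions under Context-Free Composition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic EUFⁿ extends the theory of equality with uninterpreted functions (EUF) by powers $f^n(x)$ with a variable exponent. A power describes a loop whose body is fixed. It does not describe branching inside a loop, nested loops or recursion. This paper introduces EUF^cf, in which whole sequences of function applications are unknown and are generated jointly by a context-free grammar. We prove that satisfiability is decidable. More precisely, the production counts of the satisfiable instances form a set that is effectively definable in existential Presburger arithmetic with divisibility. The proof rearranges any satisfiable instance into one built from boundedly many powers.

As a consequence, reachability within a given number of equality and disequality tests is decidable for recursive uninterpreted programs with unary functions, with no restriction on control flow and no coherence assumption. The bound on tests is necessary. Without it, verification is undecidable already for the branch-free, non-nested loops that EUFⁿ was designed to encode.

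## 1 Introduction

EUF assumes only that functions map equal arguments to equal results. Its quantifier-free fragment is decided by congruence closure [11], which settles the feasibility of any single execution of an uninterpreted program. Verification asks about all executions at once, and is undecidable in general [2].

Du, Chen, Hong and Dong [1] proposed EUFⁿ as a way to treat infinitely many executions in one formula. They reduce its satisfiability problem to existential Presburger arithmetic with divisibility (EPAD). They identify nested loops, branches inside loops and multi-arity functions inside loops as being beyond their encoding. Loop guards require a universal quantifier, and they obtain decidability for guarded loops only under an additional condition.

This paper removes the restrictions on control flow. We replace the power $f^n$ by an unknown word $W$ of function symbols. The words in a formula may be correlated by an arbitrary context-free grammar, and their letter counts may be constrained arithmetically. Functions of higher arity may be iterated as long as only one argument changes.

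The difficulty is that the words occur in the equations as well as in the disequations. The congruence therefore changes from one instance to the next, and a word can wind through the congruence graph in an unbounded, aperiodic way. We show that such behaviour is never needed. An aperiodic part of a word can be rearranged so that it leaves the graph, after which its endpoint can be reattached where it was before. Most of the work goes into doing this for all the correlated words at once.

The contributions are as follows.

1. We define EUF^cf and prove it decidable (Theorem 1).
2. We prove that every satisfiable instance can be replaced by one that has the same production counts and consists of boundedly many powers (Theorem 2).
3. We decide test-bounded reachability for recursive uninterpreted programs with unary functions (Theorem 3).
4. We show that bounding only the equality tests, or only the disequality tests, leaves the problem undecidable (Theorem 4). In particular, verification is undecidable for the class of programs encoded in [1].

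Section 2 defines the logic and Section 3 gives the decision algorithm. Section 4 applies it to programs, Section 5 discusses earlier work, and Section 6 concludes. Three supporting proofs are in the appendices.

## 2 Logic of EUF^cf

### 2.1 Syntax of EUF^cf

A *letter* is an expression $g(y_1,\dots,y_{j-1},\Box,y_{j+1},\dots,y_k)$, where $g$ is a function symbol and the $y_i$ are variables. A unary symbol $f$ is the letter $f(\Box)$. Constants are treated as variables. For a term $\tau$ and a word $w=a_1\cdots a_n$ of letters, $\tau\cdot w$ is the term obtained by applying $a_1$ to $\tau$, then $a_2$, and so on.

Formulas may contain *word variables* $W_1,\dots,W_m$:

$$
\begin{aligned}
\mathit{formula} &::= \mathit{term}=\mathit{term}\ \mid\ \neg\mathit{formula}\ \mid\ \mathit{formula}\wedge\mathit{formula}\\
\mathit{term} &::= \mathit{var}\ \mid\ g(\mathit{term},\dots,\mathit{term})\ \mid\ \mathit{term}\cdot W_i
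\end{aligned}
$$

A *grammar with $m$ outputs* is a context-free grammar whose terminals are pairs $(i,a)$, with $1\le i\le m$ and $a$ a letter. A derivation tree $D$ determines words $w_1(D),\dots,w_m(D)$, where $w_i(D)$ lists the letters of the terminals with index $i$. We write $\#D$ for the vector that counts the uses of each production. The formula $\Psi[D]$ is obtained from $\Psi$ by substituting $w_i(D)$ for each $W_i$.

### 2.2 Satisfiability of EUF^cf

EPAD is the existential theory of $(\mathbb N,0,1,+,\le,\mid)$. It is decidable [9, 10].

**Definition 1 (Satisfiability).** An EUF^cf problem consists of a formula $\Psi$, a grammar $G$ and an EPAD formula $\chi$. It is *satisfiable* if some derivation tree $D$ of $G$ satisfies $\chi(\#D)$ and makes $\Psi[D]$ satisfiable in EUF.

**Theorem 1 (Decidability).** From $\Psi$ and $G$ one can compute an EPAD formula that defines
$$\{\#D : \Psi[D]\text{ is satisfiable}\}.$$
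Hence EUF^cf satisfiability is decidable.

EUFⁿ is a special case. A power $(f_1\circ\dots\circ f_k)^{\mathit{lin}}$ becomes a word variable generated by $Y\to(i,f_k)\cdots(i,f_1)\,Y\mid\varepsilon$, and $\chi$ equates the number of iterations with $\mathit{lin}$. Our proof does not use the algorithm of [1].

The dual question, whether some instance is *unsatisfiable*, is undecidable. For unary letters, the formula $x\cdot W_1\ne x\cdot W_2$ is unsatisfiable exactly when the two words coincide, which expresses Post's correspondence problem.

### 2.3 An Example of the Decision Procedure for EUF^cf

Consider the following program, where `*` is a nondeterministic choice.

```
x := o; y := o; z := o;
while (*) { if (*) {x := f(x); z := f(z)} else {x := g(x); z := g(z)} }
while (*) { if (*) {y := f(y); z := f(z)} else {y := g(y); z := g(z)} }
assume(x = o); assume(y = o); assert(z = o)
```

The assertion can fail exactly when
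$$o\cdot W_1=o\ \wedge\ o\cdot W_2=o\ \wedge\ o\cdot W_3\ne o$$
is satisfiable for some triple $(u,v,uv)$ with $u,v\in\{f,g\}^*$. These triples are generated by a grammar with three outputs. No instance is satisfiable, so the program is correct.

To see how a satisfiable instance is simplified, take $o\cdot W_1=o\wedge o\cdot W_2\ne o$ with $w_1=f^ng$ and $w_2=(f^ng)^Nf$, where $n,N\ge1$. The congruence graph is a cycle. The word $w_2$ goes round it $N$ times and stops at $o\cdot f$. If the grammar lets us rearrange $w_2$ into $g^Nf^{nN+1}$, the new word leaves the cycle at once. We can then direct its last edge to $o\cdot f$ and keep the old model.

Two things can obstruct this step. A word may be unable to leave the graph. Also, two words may always leave together, as $u$ and $uv$ do above, so that their endpoints cannot be redirected independently. Section 3 deals with both.

## 3 The EUF^cf Decision Algorithm

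### 3.1 Congruence Graphs

A *graph* is a set of vertices with a partial map $q\mapsto q\cdot a$ for each letter $a$. A *network* consists of a finite set $V$, pairs $(x_i,y_i)\in V^2$ for $1\le i\le m$, and a grammar $G$ with $m$ outputs. Its letters are treated as unrelated unary symbols.

A *model* of a derivation tree $D$ is a graph that contains the elements of $V$ as distinct vertices and satisfies $x_i\cdot w_i(D)=y_i$ for all $i$. We call $D$ *good* if it has a model.

**Lemma 1 (Normal form).** To prove Theorem 1, it suffices to construct, for every network, an EPAD formula defining $\{\#D: D\text{ is good}\}$.

*Proof.* See Appendix A. ∎

Call a vertex *singular* if it is in $V$, or if its in-degree or out-degree differs from 1. An *arc* is a nonempty path between singular vertices with no singular vertex in its interior.

**Lemma 2 (Folding).** Every good $D$ has a finite model $Q$ with at most $|V|+2m$ singular vertices, whose edges are partitioned into at most $3m$ arcs.

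*Proof.* Start with $V$ and a separate path labelled $w_i(D)$ from $x_i$ to $y_i$ for each $i$. Repeatedly identify two edges with the same source and letter, together with their targets. At every stage the result maps homomorphically into any model of $D$, so the elements of $V$ stay distinct.

Let $e$ and $v$ be the numbers of edges and vertices. Initially $e-v\le m-|V|$, and no step increases $e-v$. Every vertex outside $V$ lies on a path from $V$ to $V$, so both of its degrees are positive. Therefore
$$\sum_{q\notin V}(\mathrm{outdeg}(q)-1)\le m,$$
and likewise for in-degrees. This bounds the number of singular vertices. The number of arcs is the sum of their out-degrees. That sum is $e-v$ plus the number of singular vertices, which is at most $3m$. ∎

### 3.2 Overview of the Algorithm

A *context* is a derivation tree with one unexpanded nonterminal leaf, its *hole*. Its *spine* is the path from the root to the hole. A *pump at $X$* is a context whose root and hole are both labelled $X$. Pumps at $X$ form a monoid, where $\gamma\delta$ places $\delta$ in the hole of $\gamma$.

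A *scheme* is a derivation tree with a list of pumps, each attached to a node that carries its root label. An *instance* inserts the $n_j$-th power of the $j$-th pump at its node, for some exponents $n_j\ge0$. The *size* of a scheme is its total number of nodes. We also allow schemes whose underlying tree is a pump.

**Theorem 2 (Flattening).** From a network one can compute a number $B$ with the following property. For every good $D$ there is a good $D'$ with $\#D'=\#D$ that is an instance of a scheme of size at most $B$.

The algorithm computes $B$, enumerates the schemes of size at most $B$, and applies the next lemma to each.

**Lemma 3 (Powers).** For each scheme, the exponents that give good instances are effectively definable in EPAD.

*Proof.* Each output of an instance is a fixed sequence of factors $z^e$, where $z$ is a fixed nonempty word and $e$ is an exponent or 1. Take a good instance and its model $Q$ from Lemma 2. Suppose that a factor $z^e$ leads from $q$ to $q'$.

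If the vertices $q\cdot z^i$, for $0\le i\le e$, are distinct, keep this path. Otherwise let $q\cdot z^{j+p}=q\cdot z^j$ be the first repetition, call this vertex $c$, and put $l=(e-j)\bmod p$. Replace the path by the three paths
$$q\cdot z^j=c,\qquad c\cdot z^p=c,\qquad c\cdot z^l=q',$$
with the side conditions $p\ge1$, $j+l\le e$ and $p\mid e-j-l$. In any graph, these conditions imply $q\cdot z^e=q'$.

Each resulting path visits each vertex at most $|z|+1$ times. Indeed, two visits at positions congruent modulo $|z|$ give a repetition at the next multiples of $|z|$. This happens only at the two ends of the closed path.

Mark the singular vertices and the endpoints of all these paths, and cut $Q$ into *segments* at the marked vertices. Record an *outline* consisting of:

- the marked vertices, including $V$;
- the endpoints and first letter of each segment, where segments with the same source have different first letters;
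- the case chosen for each factor, and the sequence of segments followed by each path.

The size of the outline is bounded by a computable function of the scheme and the network.

For each possible outline, write an EPAD formula that asserts the side conditions and the existence of segment lengths $\ell_\sigma\ge1$ with two properties. First, the lengths along each path add up to the length of its word. Second, whenever a path enters a segment, the next letter of its word is that segment's first letter. This letter depends only on a sum of lengths modulo $|z|$. A good instance satisfies the formula of its outline.

Conversely, suppose such a formula holds. Replace each segment $\sigma$ by a chain of $\ell_\sigma$ steps, where the first step accepts only its first letter and the later steps accept every letter. The result is a model. The disjunction over all outlines is therefore the required formula. ∎

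The rest of this section proves Theorem 2. We use three known facts.

- **(A)** [14] A vector of production counts is realized by a derivation from $X$ to a sentential form with a prescribed multiset of nonterminals if and only if two conditions hold. The counts must balance for each nonterminal, and the left side of every production used must be reachable from $X$ through productions used.
- **(B)** [13] Every derivation tree, and every pump, has the same production counts as an instance of a scheme whose size is computably bounded in the grammar. This is the construction behind Parikh's theorem: remove small pumps while preserving the set of nonterminals and the hole, then reinsert equal pumps consecutively.
- **(C)** [15] Every context-free language has a computable finite subset such that any two homomorphisms into a free monoid that agree on the subset agree on the whole language.

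### 3.3 Zones

Fix a good $D$ and its model $Q$ from Lemma 2. Let $t$ be a threshold, to be chosen in Section 3.5. Call an arc *long* if its length exceeds $t$. Let $F$ consist of the singular vertices and the vertices of all arcs that are not long. Then $|F|\le|V|+2m+3mt$.

Give each position in each output word a *state*: its vertex if that vertex is in $F$, and $\infty$ otherwise. The usual product construction yields an *annotated grammar* $G_F$. Its nonterminals record the $m$ states before and after their yields. A terminal $(i,a)$ records the states $q,q'$ before and after it. If both are in $F$, we require $q\cdot a=q'$ in $Q$. Otherwise there is no requirement.

We regard $D$ as a tree of $G_F$. For a given $t$, there are only finitely many possible annotated grammars up to renaming, and they can be enumerated.

In a context, *tag* each production as lying to the left of the spine, to its right, or on it. In the last case, also record which child continues the spine. The tagged productions form a grammar whose nonterminals carry the tags left, right or spine.

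**Definition 2 (Zone).** Let $\theta\ge2$. A *$\theta$-zone* is either

1. a nonempty pump in which each tagged production that occurs, occurs at least $\theta$ times; or
2. a complete subtree containing $\theta$ disjoint subtrees, each of which uses all its productions.

We call these *pump zones* and *tree zones*.

**Lemma 4 (Decomposition).** There are numbers $c,d$, computable from $G_F$, such that for every $\theta\ge2$ each derivation tree splits into at most $(c\theta)^d$ single nodes and $\theta$-zones.

*Proof.* See Appendix B. ∎

Let $\gamma$ be a zone with root $X$. Let $H$ be the grammar formed by its productions, tagged in the case of a pump zone. Let $\mathcal C$ be the monoid of pumps of $H$ at $X$. A *variant* of $\gamma$ is a pump or tree of $H$, respectively, with root $X$ and the same counts of $H$-productions as $\gamma$.

**Lemma 5 (Rearrangement).** Suppose $\mu,\mu'\in\mathcal C$ have fewer than $\theta$ nodes in total. Then a pump zone has a variant $\mu\gamma_0\mu'$, and a tree zone has a variant $\mu\gamma_0$. In both cases $\gamma_0$ is an instance of a scheme whose size is computably bounded in $G_F$.

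*Proof.* Subtract the counts of the specified pumps from those of $\gamma$. This preserves the balance equations and leaves every production of $H$ with a positive count. Apply (A) and then (B). ∎

### 3.4 Periodic and Twin Tracks

A pump zone has two *sides*, left and right of its hole. A tree zone has one side. A *track* $h$ consists of a side and an output index. For a variant $\gamma'$, let $\mathrm{out}_h(\gamma')$ be the word contributed to that output by that side. In a tree zone this is the entire contribution of $\gamma'$.

For $\delta\in\mathcal C$, let $\varphi_h(\delta)$ be the corresponding output to the left of the hole of $\delta$. For a right side, take the output to the right of the hole and reverse the multiplication of $\mathcal C$. Each $\varphi_h$ is then a monoid homomorphism.

In Lemma 5, call $\mu$ the *marker* of the left or only side, and $\mu'$ the marker of the right side. The image of a side's marker under $\varphi_h$ is a prefix of $\mathrm{out}_h$ of the variant.

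Every zone has a *leading pump* $\gamma^*\in\mathcal C$ with the following property. For each track $h$, the word $\varphi_h(\gamma^*)$ is a prefix of $\mathrm{out}_h(\gamma)$, and it contains at least $\theta-1$ occurrences of every annotated terminal of that track. For a pump zone, take $\gamma^*=\gamma$. For a tree zone, place the hole at an $X$-node in the rightmost of its $\theta$ subtrees.

Call $h$ *periodic* if all words $\varphi_h(\delta)$ are powers of one word. Two tracks $h,h'$ on the same side are *conjugate by $s$* if
$$\varphi_h(\delta)\,s=s\,\varphi_{h'}(\delta)\qquad\text{for all }\delta\in\mathcal C .$$

**Lemma 6 (Invariance).**

1. If $h$ is periodic, then $\mathrm{out}_h(\gamma')$ is the same for all variants $\gamma'$.
2. If $h,h'$ are conjugate by $s$, then the free group element $\mathrm{out}_h(\gamma')^{-1}\,s\,\mathrm{out}_{h'}(\gamma')$ is the same for all variants $\gamma'$.

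*Proof.* The length of $\mathrm{out}_h(\gamma')$ is determined by the production counts. For a pump zone, $\mathrm{out}_h(\gamma')=\varphi_h(\gamma')$, and both claims follow immediately.

A tree zone has two $X$-nodes with disjoint subtrees. Removing those subtrees leaves a tree with two holes. Filling the first hole with $\gamma'$ gives a pump whose left output on $h$ is $u_h\,\mathrm{out}_h(\gamma')\,z_h$, where $u_h$ and $z_h$ do not depend on $\gamma'$. If $h$ is periodic, this word is determined by its length, which proves (1).

Filling the second hole instead gives a pump with left output $u_h$. For conjugate tracks we therefore have both $u_hs=su_{h'}$ and
$$u_h\,\mathrm{out}_h(\gamma')\,z_h\,s=s\,u_{h'}\,\mathrm{out}_{h'}(\gamma')\,z_{h'} .$$
So the element in (2) equals $z_h\,s\,z_{h'}^{-1}$. ∎

Two words are *comparable* if one is a prefix of the other.

**Lemma 7 (Separation).** There is a computable bound $K=K(t)\ge1$ such that each side has a finite set $\mathcal T\subseteq\mathcal C$, whose members have size and output lengths at most $K$, with the following properties.

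1. Each nonperiodic track $h$ has two *distinguishing pumps* in $\mathcal T$ whose images under $\varphi_h$ are incomparable.
2. Let $h,h'$ be nonperiodic tracks on that side, and let $s$ be a word. Either $h,h'$ are conjugate by $s$, or some product $\delta$ of at most $2K+1$ members of $\mathcal T$ makes $\varphi_h(\delta)$ and $s\,\varphi_{h'}(\delta)$ incomparable.

*Proof.* See Appendix C. ∎

### 3.5 Construction of Markers

Let $v_h$ and $v'_h$ be the vertices of $Q$ at which track $h$ begins and ends in $D$. Call $h$ *confined* if none of its terminals is annotated with $\infty$. Call it *loose* if it is neither periodic nor confined.

If $h$ is not loose, then every variant still leads from $v_h$ to $v'_h$ in $Q$. For periodic tracks this is Lemma 6(1). For confined tracks it follows from the annotation. Only loose tracks need further treatment.

Extend $Q$ to a complete graph $\widehat Q$ by attaching a full infinite tree at each missing edge. Call the new vertices *free*. They form a forest, have in-degree 1, and have no edges back to $Q$. Two free vertices are *comparable* if one is an ancestor of the other or they are equal. Descendants of incomparable free vertices are incomparable. In the rest of this subsection, runs are taken in $\widehat Q$.

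**Records.** Let $F_r$ consist of $F$ and the vertices on long arcs at distance at most $r$ from the end of their arc. The *record* of a word $w$ specifies:

- for each $q\in F_r$, whether the run from $q$ on $w$ stays in $F_r$, and if so where it ends;
- for each pair in $F_r$, whether their runs on $w$ meet at a moment up to which both have stayed in $F_r$.

The record of a concatenation is determined by the records of its factors. So records form a finite monoid, whose size is computably bounded in $t$ and $r$.

Intersecting a grammar with finite automata now gives the following. For any side, some $\alpha\in\mathcal C$ of computably bounded size has the same records as $\gamma^*$ on all tracks of that side. Choose a computable function $E(t,r)>t+r$, increasing in both arguments, such that $E(t,r)-mK(t)$ bounds the size and output lengths of $\alpha$.

**Thresholds.** Let $R(t)$ be the result of applying $E(t,\cdot)$ to 0 a total of $m$ times. Put
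$$\Gamma(t)=E(t,R(t))+1 .$$
There are at most $3m$ arcs. So for some $t\in\{0,\Gamma(0),\dots,\Gamma^{3m}(0)\}$, no arc has length in $(t,\Gamma(t)]$. Fix this $t$.

Next define
$$M=E(t,R(t))+m^2(2K+1)K,\qquad \theta=2(M+mnK)+R(t)+2,\qquad Z=(c\theta)^d .$$
Here $n$ is chosen so that $2^n>(2mZ)^2$. Such an $n$ exists and can be computed, since $Z$ is polynomial in $n$. Decompose $D$ by Lemma 4 with this $\theta$.

**Lemma 8 (Escape).** Each side has a pump $\mu_0\in\mathcal C$ of size at most $E(t,R(t))$ with the following properties.

1. For each loose track $h$ on that side, $v_h\cdot\varphi_h(\mu_0)$ is free.
2. Let loose tracks $h,h'$ on that side be conjugate by $s$, and let $\mu=\mu_0\nu$ with $\nu\in\mathcal C$. If $v_h\cdot\varphi_h(\mu)\,s=v_{h'}\cdot\varphi_{h'}(\mu)$, then
$$v_h\cdot s\,\mathrm{out}_{h'}(\gamma)=v'_{h'} .$$

*Proof.* The side has at most $m$ tracks. So there is an $r\le R(t)$ such that none of them starts inside a long arc at a distance in $(r,E(t,r)]$ from its end. Write $E=E(t,r)$, and take $\alpha$ as above for this $r$.

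Consider a run from $v_h$. When it is first outside $F_r$, it is at a free vertex, at the first interior vertex of a long arc, or at its starting vertex. In the last two cases it is more than $E$ steps from the end of its arc. Hence:

> (∗) A run of length at most $E$ from $v_h$ meets no singular vertex after it has been outside $F_r$.

For a loose track, $\varphi_h(\gamma^*)$ has at least $\theta-1>r$ terminals annotated with $\infty$. A run that stays in $F_r$ has at most $r$ such terminals, because it cannot go from $F$ to $F_r\setminus F$. So the run on $\varphi_h(\gamma^*)$ is outside $F_r$ at some moment. By equality of records, so is the run on $\varphi_h(\alpha)$.

Now take the loose tracks in turn. If the run of a track has not reached a free vertex, then by (∗) it has only one continuation in $Q$ up to total length $E$. At most one of its two distinguishing pumps follows that continuation. Append one that does not. After at most $m$ such steps we obtain $\mu_0$, whose size and output lengths are at most $E$. This proves (1).

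For (2), put $u=v_h\cdot s$ and $u'=v_{h'}$. By conjugacy, the runs from $u$ and $u'$ on $\varphi_{h'}(\mu)$ end at the same vertex. If $u=u'$, the conclusion is immediate.

Otherwise the runs first meet at a vertex of in-degree at least 2, which is singular. The run from $u$ continues the run from $v_h$ on $s$, and $s\,\varphi_{h'}(\mu)=\varphi_h(\mu)\,s$. By (1), the run from $v_h$ reaches the meeting point within $\varphi_h(\mu_0)$, and the run from $v_{h'}$ reaches it within $\varphi_{h'}(\mu_0)$. By (∗), both have stayed in $F_r$ until then.

The run from $u'$ is outside $F_r$ at some moment within $\varphi_{h'}(\alpha)$, so the meeting occurs within that word. It is therefore part of the record of $\varphi_{h'}(\alpha)$, and also occurs on $\varphi_{h'}(\gamma^*)$. The latter is a prefix of $\mathrm{out}_{h'}(\gamma)$. Thus
$$u\cdot\mathrm{out}_{h'}(\gamma)=u'\cdot\mathrm{out}_{h'}(\gamma)=v'_{h'} .\qquad∎$$

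We extend $\mu_0$ in two stages to obtain the marker of the side. The *position* of a loose track $h$ under the current pump $\mu$ is the free vertex $v_h\cdot\varphi_h(\mu)$.

**Separating tracks on one side.** Take each pair of distinct loose tracks in turn. If their positions are comparable, name them so that the position of $h'$ is reached from that of $h$ by a word $s$. Apply Lemma 7(2). Either we append a pump that makes the positions incomparable, or the tracks are conjugate by $s$. In the second case call them *twins*.

Both outcomes persist under further extension. In particular, the position of $h'$ remains the position of its twin $h$ followed by $s$. The pump now has size at most $M$.

**Separating different sides.** For each loose track $h$, append $n$ independent random choices between its two distinguishing pumps. Do this independently on all sides of all zones.

Let $h,h'$ be loose tracks on different sides, and fix all choices except the $n$ made for $h$. The $2^n$ possible positions of $h$ are pairwise incomparable, while the position of $h'$ is fixed. So the position of $h$ is an ancestor of, or equal to, that of $h'$ with probability at most $2^{-n}$.

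There are at most $(2mZ)^2<2^n$ ordered pairs of tracks. Hence some outcome makes all positions from different sides incomparable. Fix such an outcome. Each marker has size at most $M+mnK$.

### 3.6 Correctness

*Proof of Theorem 2.* The markers of a zone have fewer than $\theta$ nodes in total. Use Lemma 5 to replace each zone $\gamma$ by a variant $\gamma'$ with these markers, and call the resulting tree $D'$.

Then $\#D'=\#D$. Moreover, $D'$ is an instance of a scheme whose size is computably bounded in $t$. Since $t\le\Gamma^{3m}(0)$, this gives the computable bound $B$. It remains to construct a model of $D'$.

For a loose track $h$, let $p_h=v_h\cdot\mathrm{out}_h(\gamma')$ in $\widehat Q$. This vertex is free. We claim that, for all loose tracks $h,h'$ and all words $z$,
$$p_{h'}=p_h\cdot z\quad\Longrightarrow\quad v'_{h'}=v'_h\cdot z. \tag{1}$$

This is trivial if $h=h'$. If two distinct tracks have comparable endpoints, their positions under the markers were comparable. So they are twins.

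Let $h,h'$ be twins, conjugate by $s$, and let $\mu$ be their marker. We check (1) for both orders of the pair. Put
$$y=\mathrm{out}_h(\gamma'),\quad y'=s\,\mathrm{out}_{h'}(\gamma'),\quad y_0=\mathrm{out}_h(\gamma),\quad y_0'=s\,\mathrm{out}_{h'}(\gamma).$$
Because the tracks are twins, $p_h=v_h\cdot y$ and $p_{h'}=v_h\cdot y'$. By definition $v'_h=v_h\cdot y_0$, and Lemma 8(2) gives $v'_{h'}=v_h\cdot y'_0$.

Both $y$ and $y'$ begin with $\varphi_h(\mu)$, which leads from $v_h$ to a free vertex. Consequently $p_{h'}=p_h\cdot z$ implies $y'=yz$, and $p_h=p_{h'}\cdot z$ implies $y=y'z$. By Lemma 6(2),
$$y^{-1}y'=y_0^{-1}y'_0 .$$
So whichever word equation holds for $y,y'$ also holds for $y_0,y'_0$. This proves (1).

Call $p_h$ *minimal* if no other endpoint $p_{h'}$ is a proper ancestor of it. For each minimal $p_h$, redirect its unique incoming edge to $v'_h$. This is well defined, by (1) with $z$ empty. No edge of $Q$ changes.

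Consider any loose track $h'$, and write $p_{h'}=p_h\cdot z$ with $p_h$ minimal. In the modified graph, the run of $h'$ follows its previous course until the redirected edge, which takes it to $v'_h$. It then reads $z$. By (1), this last part of the run stays in $Q$ and ends at $v'_{h'}$.

All other tracks, and the letters emitted by single nodes, run in $Q$ between their old endpoints. So the modified graph is a model of $D'$. ∎

*Proof of Theorem 1.* By Lemma 1 it suffices to treat a network. For each scheme $S$ of size at most $B$, let $\Phi_S(\bar n)$ be the formula from Lemma 3. The production counts $\#S[\bar n]$ of an instance are affine in $\bar n$. By Theorem 2, the formula
$$\Phi(\bar p)=\bigvee_S\exists\bar n\,\bigl(\Phi_S(\bar n)\wedge\bar p=\#S[\bar n]\bigr)$$
defines the production counts of the good trees. Satisfiability of an EUF^cf problem is decided by conjoining $\chi$ and deciding the resulting EPAD sentence. ∎

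## 4 Applications of EUF^cf

### 4.1 Verification of Recursive Uninterpreted Programs

We use the uninterpreted programs of [1, 2], extended with nondeterministic choice, `havoc`, and recursive procedures with local variables, value parameters and results. Conditions are compiled into *tests* `assume(x = y)` and `assume(x ≠ y)`. A failing assertion leads to an error location. An execution is *feasible* if all its tests hold under some interpretation of the functions, initial values and havoc values.

A global variable is *read-only* if it is never assigned. An assignment $x:=g(y_1,\dots,y_k)$ is *unary* if at most one argument position holds a variable that is not read-only. The *cost* of an execution is its number of tests plus its number of non-unary assignments. Copies, unary assignments, choices, calls and returns have no cost.

**Theorem 3 (Test-bounded reachability).** Given a program and a number $k$, it is decidable whether a feasible execution of cost at most $k$ reaches the error location. This remains true under any EPAD constraint on the numbers of times the instructions are executed.

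*Proof.* The costly steps of such an execution read a bounded number of values. Each value comes from an *origin* through a chain of copies and unary assignments. An origin is an initial value, an uninitialized local, a havoc value, or the result of a non-unary assignment. So each value read has the form $o\cdot w$, where $o$ names its origin. The side arguments in the letters of $w$ are read-only variables.

There are finitely many choices for the sequence of costly instructions and for the pattern of origins of their reads. Fix one. Let $\Psi$ be the conjunction of the tests and the equations defining the non-unary results, with one word variable for each read.

A pushdown automaton simulates the control flow and carries one token per read. When an origin is created, the automaton may give it an unused name and place on it the tokens assigned to that name. When the variable holding a token is copied, or is the moving argument of a unary assignment, the token may move to the target. This includes parameter passing and returning a result. A token that passes through a unary assignment emits the corresponding letter on its own output.

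Tokens on the locals of suspended calls are stored on the stack. A run is rejected if a token is overwritten or discarded before use. At a costly step, the relevant tokens must be on the variables read, and are then removed.

The accepting runs describe exactly the executions with the chosen pattern and the words they compute. Convert the automaton to a grammar in the standard way. Instruction counts are linear in its production counts, and an execution is feasible exactly when its instance of $\Psi$ is satisfiable. Apply Theorem 1. ∎

The theorem places no bound on the length of an execution or the depth of recursion. It decides safety outright whenever the cost of all executions is bounded, as in Section 2.3. For other programs it gives an exact search for errors up to a chosen cost. It also gives a sound verification method: replace repeatedly executed guards by `*` and repeatedly executed non-unary assignments by `havoc`, and analyze the resulting program exactly.

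### 4.2 Undecidability with Unboundedly Many Tests

**Theorem 4.** Safety is undecidable for each of the following classes of nonrecursive programs with two unary function symbols.

1. Programs without nested loops, in which every loop has the form `while (u ≠ v)` and a body consisting only of assignments. Their executions make boundedly many equality tests.
2. Programs whose executions make boundedly many disequality tests.

*Proof.* For (1), we reduce from solvability over the positive integers of systems of equations $X=1$, $X+Y=Z$ and $Z=X(X+1)$. This is undecidable by Matiyasevich's theorem [18], since
$$2XY+X(X+1)+Y(Y+1)=(X+Y)(X+Y+1).$$
Terms inside tests abbreviate assignments to temporary variables.

The program begins with

```
assume(f(e) = e); p := o; while (p ≠ e) { p := f(p) }
```

Write $o_i=f^i(o)$. After this code, there is an $N$ such that $o_0,\dots,o_N$ are distinct and $o_i=e$ for all $i\ge N$. For each unknown $X$, take a variable `x` and execute

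```
p := f(o); while (p ≠ x) { p := f(p) }; assume(x ≠ e)
```

Then $x=o_X$ for a unique $X$ with $1\le X<N$. The equation $X=1$ is checked by `assume(x = f(o))`. The equation $X+Y=Z$ is checked by

```
p := o; t := y; while (p ≠ x) { p := f(p); t := f(t) }; assume(t = z)
```

For each equation $Z=X(X+1)$, take a new variable `c`. For $A,B\in\{f,g,\mathrm{id}\}$, let `Meet(A,B)` be

```
p := A(c); q := B(c); t := f(o);
while (p ≠ q) { p := A(p); q := B(q); t := f(t) }
```

It ends with $t=o_i$, where $i\ge1$ is least with $A^i(c)=B^i(c)$. Execute

```
Meet(f,id); assume(t = x);
Meet(g,id); assume(t = f(x)); assume(t ≠ e);
Meet(f,g);  assume(p = c); assume(t = z)
```

The first two lines force $c$ to lie on an $f$-cycle of length $X$ and a $g$-cycle of length $X+1$. On the third line, the first meeting occurs at $c$. Its time is therefore a common multiple of $X$ and $X+1$. It is also at most $X(X+1)$, so $Z=X(X+1)$.

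End the program with a failing assertion. A feasible execution reaching it gives a solution of the system. Conversely, a solution gives a feasible execution. Take a sufficiently long $f$-path ending in a fixed point and, for each quadratic equation, two separate cycles that meet only at its vertex $c$.

Part (2) is the familiar reduction from Post's correspondence problem. Given pairs $(u_j,v_j)$, assume that variables $c_a$, one for each letter and one for an end marker, are pairwise distinct. Start with $x=y=o$ and choose an index $j$ one or more times. For each letter $a$ of $u_j$, execute `assume(g(x) = c_a); x := f(x)`. Do the same with $y$ for $v_j$. Finally assume that $g(x)$ and $g(y)$ both equal the end marker. Both words prescribe the values $g(f^i(o))$, so the execution is feasible exactly when they coincide. ∎

The programs in (1) satisfy the hypotheses of the encoding theorem in [1]. Thus the decidability result given there for a subclass does not extend to the whole encoded class.

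## 5 Related Work

The closest work is EUFⁿ [1], from which we take the semantics of a formula as a disjunction of EUF instances and the choice of EPAD as a target. In our terms, its formulas use only powers of fixed words, the case covered by Lemma 3. Theorem 2 is what extends decidability to arbitrary context-free composition. An earlier connection between unary equality reasoning and divisibility appears in the work of Degtyarev, Matiyasevich and Voronkov on rigid E-unification [17].

Mathur, Madhusudan and Viswanathan [2] decide verification for coherent programs, including recursive ones. They allow unboundedly many tests and arbitrary arities, but restrict recomputation and late equality assumptions. Theorem 3 allows both of the latter and bounds the tests, so the two results are incomparable. Mathur, Mestel and Viswanathan [3] study disjunctive satisfiability for regular sets of formulas. Their formulas may have unboundedly many atoms, whereas ours have a fixed number of atoms with correlated terms. We do not address their open question on quantifier-free regular theories.

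Müller-Olm, Rüthing and Seidl [4] and Gulwani and Tiwari [5] check equality assertions in programs with nondeterministic or disequality guards. Interprocedural results include unary functions [6], assignments depending on one variable [7], and the restricted programs of Godoy and Tiwari [8]. These procedures do not take equality guards into account. Under the Herbrand interpretation, equality guards lead to undecidability [4]. Theorem 3 concerns all interpretations, where an assumed equality can identify different terms.

Several ingredients are classical. Lemma 2 is a directed form of Stallings folding [12]. The argument for Lemma 7 follows the twinning analysis of transducers due to Choffrut [16]. Theorem 4(1) uses the definition of multiplication from addition and least common multiples, as in J. Robinson [19].

## 6 Conclusion

Equality reasoning remains decidable when powers of unary functions are replaced by correlated context-free compositions with arithmetic constraints on their counts. This gives exact test-bounded verification under arbitrary branching, nesting and recursion. Unbounded guard checking is undecidable even for sequences of simple loops.

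Two questions remain open. Our bound $B$ is computable but very large, and we have not determined the complexity of EUF^cf. We also do not know whether Theorem 3 extends to unboundedly many applications with two or more changing arguments.

## Appendix A. Proof of Lemma 1

Name every subterm of $\Psi$ by a variable. Let $V_0$ contain these names and all variables of $\Psi$ and of the letters. For each $k$-ary symbol $g$ that occurs and each $\bar y\in V_0^k$, introduce a variable $v_{g,\bar y}$.

Consider every equivalence relation on these variables that makes the Boolean structure of $\Psi$ true and identifies the name of each subterm $g(\bar y)$ with $v_{g,\bar y}$. For each one, form a network as follows. Its set $V$ is the set of equivalence classes, and variables inside letters are replaced by their classes. Its constraints are:

- $x\cdot W_i=y$, for every subterm $x\cdot W_i$ named $y$;
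- $y_j\cdot g(y_1,\dots,y_{j-1},\Box,y_{j+1},\dots,y_k)=v_{g,\bar y}$, for all $g$, $\bar y$ and $j$.

Give each constraint its own output. Duplicate terminals when a word variable occurs several times, and emit the fixed letters in a new start production. The counts of the old productions are unchanged.

An interpretation satisfying $\Psi[D]$ gives a model of the network corresponding to its equality pattern.

Conversely, take a model of one of the networks and extend its partial maps to total ones. Define $g(d_1,\dots,d_k)$ by applying the appropriate letter to $d_j$ whenever all the other arguments are classes of variables in $V_0$. If two choices of $j$ are possible, then all arguments are such classes, and the second family of constraints makes the choices agree. Define the remaining values arbitrarily. This interpretation satisfies $\Psi[D]$.

The set in Theorem 1 is therefore a finite union of the sets defined for the networks, after dropping the count of the new start production. ∎

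## Appendix B. Proof of Lemma 4

A *piece* is a single node, a complete subtree, or a nonempty context. To *cut* a piece at a set of nodes, remove those nodes and all least common ancestors among them and the hole, if there is one. Each removed node becomes a piece. Every remaining component is a tree or a context. Cutting at fewer than $\theta$ nodes creates at most $c\theta$ pieces, where $c$ depends only on the lengths of the productions.

The *rank* of a tree is its number of distinct productions. Assign triples to pieces and order them lexicographically.

- A tree of rank $\rho$ has measure $(\rho,0,0)$.
- A context has measure $(\rho,\tau,\epsilon)$. Here $\rho$ is the largest rank of a tree hanging off its spine, or 0 if there is none. The number $\tau\ge1$ counts its distinct tagged productions. Finally, $\epsilon$ is 0 for a pump and 1 otherwise.

We show that each tree or context that is not a zone can be cut into single nodes and pieces of smaller measure.

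*A tree of rank $\rho$.* Call a node *full* if its subtree has rank $\rho$. The lowest full nodes have disjoint subtrees, so there are fewer than $\theta$ of them. Cut at these nodes. Every resulting tree, and every tree hanging off the spine of a resulting context, contains no full node. So it has rank less than $\rho$.

*A context that is not a pump.* Let $X$ be its root label, and cut at the last spine node labelled $X$. The part above is empty or is a pump, with no larger $\rho$ or $\tau$. The part below lacks the tagged production of the removed node. The released trees have rank at most $\rho$. All measures decrease.

*A pump that is not a zone.* Some tagged production $\pi$ occurs, but fewer than $\theta$ times. Cut at its occurrences. The contexts along the old spine keep their tags and lack $\pi$, and the resulting trees have rank at most $\rho$. Any other resulting context lies inside a tree that hung off the old spine and contained $\pi$. The trees hanging off this new context contain no occurrence of the production underlying $\pi$, so their ranks are less than $\rho$. Again all measures decrease.

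The number $d$ of possible measures is computably bounded in $G_F$. After at most $d$ rounds, only zones and single nodes remain, and there are at most $(c\theta)^d$ of them. ∎

## Appendix C. Proof of Lemma 7

Fix a side. Let $\Lambda$ be the context-free language of terminal strings that appear on the relevant side of the hole in pumps of $\mathcal C$. Apply (C) to $\triangleright\Lambda\triangleleft$, where $\triangleright$ and $\triangleleft$ are new symbols. For each word of the finite subset, put a pump producing it into $\mathcal T$.

By mapping the two new symbols to $s$ or the empty word, we see that any identity
$$\varphi_h(\delta)\,s=s\,\varphi_{h'}(\delta)$$
that holds on $\mathcal T$ holds on all of $\mathcal C$. Similarly, if $\varphi_h$ erases every member of $\mathcal T$, it erases every member of $\mathcal C$.

Suppose the words in $\varphi_h(\mathcal T)$ commute pairwise. If they are all empty, $h$ is periodic. Otherwise one nonempty word commutes with all of them, and hence with all of $\varphi_h(\mathcal C)$. Again $h$ is periodic.

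So a nonperiodic track has $\delta,\delta'\in\mathcal T$ with $\varphi_h(\delta\delta')\ne\varphi_h(\delta'\delta)$. These words have equal length and are therefore incomparable. Add both products to $\mathcal T$, for each such track. This proves (1). There are finitely many possible zone grammars for each $t$, so we can compute a common bound $K(t)$.

For (2), write $\varphi=\varphi_h$ and $\psi=\varphi_{h'}$. Suppose $\varphi(\delta)$ and $s\psi(\delta)$ are comparable for every product $\delta$ of at most $2K+1$ members of $\mathcal T$. For every product of at most $2K$ members, we claim that
$$\bigl|\,|s\psi(\delta)|-|\varphi(\delta)|\,\bigr|<K. \tag{2}$$
Otherwise, append either distinguishing pump of the track whose word is shorter. Both of its incomparable outputs would then be prefixes of the excess part of the longer word, which is impossible.

The empty product gives $|s|<K$. For $\delta\in\mathcal T$, applying (2) to $\delta^{2K}$ gives $|\varphi(\delta)|=|\psi(\delta)|$. Therefore
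$$s\psi(\delta)=\varphi(\delta)s_\delta\qquad\text{for a word }s_\delta\text{ of length }|s|.$$

Choose $\delta_0\in\mathcal T$ with $\varphi(\delta_0)$ nonempty. Comparability for $\delta_0^K$ shows that $s$ is a prefix of $\varphi(\delta_0)^K$. Comparability for $\delta\delta_0^K$ shows the same for $s_\delta$. Thus $s_\delta=s$. The conjugacy identity holds on $\mathcal T$, and hence on $\mathcal C$. ∎
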